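\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Sph}{\mathcal{S}^{d-1}}
\newcommand{\T}{\mathcal{T}}
\let\epsilon=\varepsilon

\title{Random Hyperplanes Suffice for Log-convex Pairwise Summations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel densities and partition functions are averages of a pairwise function over a data set, with one argument supplied at query time. Charikar and Siminelakis [FOCS'19] showed that for every log-convex function $e^{\phi(\langle x,y\rangle)}$ on the unit sphere, an average of normalized value $\mu$ can be approximated in time proportional to $\mu^{-1/2}$, with an overhead sub-exponential in the Lipschitz constant $L$ of $\phi$. Their proof designs hash families whose collision probabilities jointly approximate the square root of the function.

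We give a short, self-contained proof that needs no such approximation. The data structure is a collection of tries of \emph{random hyperplane} bits, and a query samples from the pooled buckets at each depth. The analysis consists of one second moment computation and one inequality about a supporting line of $\phi$. The query time improves to $O(d\sqrt{L}\,\mu^{-2/5}/\epsilon^{2})$, and $\phi$ may be supplied together with the query.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a set of $n$ points on the unit sphere $\Sph$, and let $\phi:[-1,1]\to\R$ be convex and $L$-Lipschitz. We want to preprocess $X$ so that, given $y\in\Sph$, we can quickly find a $(1\pm\epsilon)$-approximation to
\begin{equation}
Z_{\phi}(y)=\frac1n\sum_{x\in X}e^{\phi(\langle x,y\rangle)},
\end{equation}
that is, a number within $\epsilon Z_\phi(y)$ of it. Linear $\phi$ already covers \emph{partition functions} of log-linear models and \emph{kernel density estimation} with the Gaussian kernel.

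The difficulty of a query is measured by its \emph{density} $\mu:=e^{-\phi_{\max}}Z_{\phi}(y)$, which lies in $[e^{-2L},1]$. Uniform sampling uses $O(1/(\epsilon^{2}\mu))$ points, and this bound is useless in the worst case once $L\geq\frac12\log n$ (logarithms are natural). The main theorem of Charikar and Siminelakis~\cite{CS19} gives sub-linear query time for all $L<(1-\delta)\log n$. The purpose of this paper is to prove that theorem by elementary means.

\subsection{Our results}

We assume $L\geq1$ throughout, since any upper bound on the Lipschitz constant can serve as $L$.

\begin{theorem}[Main Result]\label{thm:simple}
Given $X\subset\Sph$ of size $n$, $L\geq 1$ and $\epsilon\in(0,1)$, one can build in time and space $O(d\sqrt L\,e^{4L/5}n/\epsilon^{2})$ a data structure with the following guarantee. For any $y\in\Sph$ and any convex $L$-Lipschitz $\phi$, it runs in time $O(d\sqrt L\,e^{4L/5}/\epsilon^{2})$ and returns a $(1\pm\epsilon)$-approximation to $Z_{\phi}(y)$ with probability at least $9/10$.
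\end{theorem}

For $L<(1-\delta)\log n$ the query time is $d\,n^{0.8(1-\delta)+o(1)}/\epsilon^{2}$, and the space and preprocessing time are $n$ times larger. This implies \cite[Theorem 1.1]{CS19}, where the query time is $n^{1-\delta+o(1)}/\epsilon^{2}$ and the factor $d$ is left implicit.

\paragraph{Adapting to the density.} The detailed form of their result \cite[Theorem 5.4]{CS19} handles all densities $\mu\geq\tau$, in time that depends on the unknown $\mu$. We prove this form as well (Theorem~\ref{thm:main}). The bounds compare as follows, where $M_{\phi}\geq1$ is an overhead of order $\exp(O((L\log L)^{2/3}))$ for large $L$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
 & Query time & Space\\
\hline
\cite[Theorem 5.4]{CS19} & $O(dL^{5/6}M_{\phi}^{4}\,\mu^{-1/2}/\epsilon^{2})$ & $O(dL^{5/6}M_{\phi}^{3}\,\tau^{-1/2}n/\epsilon^{2})$\\
Theorem~\ref{thm:main} & $O(dL^{1/2}\,\mu^{-2/5}/\epsilon^{2})$ & $O(dL^{1/2}\,\tau^{-2/5}n/\epsilon^{2})$\\
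\hline
\end{tabular}
\end{center}

\subsection{Motivation: Pooling buckets}

A Hashing-Based-Estimator~\cite{CS17} takes one random point from the bucket $B$ of the query and reweights it using $|B|$. Its variance involves the size of $B$ \emph{conditioned} on $x\in B$. If $x$ collides with the query with probability $p$, this can be as large as $\E|B|/p$. The known way to control this loss is to make the collision probability follow the square root of the summand. That requirement is the source of most of the work in~\cite{CS19}.

Suppose instead that we take about $1/p$ independent tables, merge the buckets of the query into one pool, and sample from the pool. Now $x$ is expected to appear in the pool anyway, so weighting by its number of appearances changes the expected size of the pool by only a constant factor. The loss disappears, and a much cruder hash family becomes good enough.

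\subsection{Our techniques}

Write $w(x)=e^{\phi(\langle x,y\rangle)-\phi_{\max}}$. We build $R$ tries of random hyperplane bits. Every depth gives one pool around $y$ and one around $-y$.

\paragraph{One resolution per point.} A point $x$ is counted in just one pool. It uses the pole $\pm y$ towards which $\phi$ rises, and the depth at which its collision probability with that pole falls to about $1/R$. The variance is then small provided that, for every other point $z$,
\begin{equation}\label{eq:principle}
w(x)\cdot\P[z\text{ lies in a given bucket of the pool of }x]=O(w(z)+\mu).
\end{equation}

\paragraph{One supporting line.} Let $z$ be $\lambda\geq1$ times as far from the pole as $x$. Then $z$ collides with probability at most $R^{-\lambda}$, while convexity gives $w(x)\leq w(z)^{1/\lambda^{2}}$. If $R^{-\lambda}\leq\mu^{1-1/\lambda^{2}}$, the left side of \eqref{eq:principle} is at most a geometric mean of $w(z)$ and $\mu$. This holds for all $\lambda$ as soon as $R\geq\mu^{-\gamma}$, where
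\begin{equation}\label{eq:gamma}
\gamma:=\max_{\lambda\geq1}\left(\lambda^{-1}-\lambda^{-3}\right)=\frac{2}{3\sqrt3}<0.385 .
\end{equation}

\subsection{Previous work}

\subsubsection{Hashing-based Importance Sampling}

Hashing-Based-Estimators were introduced in~\cite{CS17}; Spring and Shrivastava~\cite{SS17} independently proposed hashing as a sampler for partition functions. The proof in~\cite{CS19} combines several such estimators through a partition of unity. It uses Distance Sensitive Hashing~\cite{ACPS18}, bivariate Gaussian tail estimates, an approximation theorem for convex functions, and a variational bound on the variance.

Sampling from buckets pooled across hyperplane tables is due to Wu, Charikar and Natchu~\cite{WCN18}. They use it to count the points in a given range of angles, with a sample complexity that depends on the expected size of the pool.

\paragraph{Comparison.} We keep three ideas from \cite{CS17,CS19}: using several resolutions, comparing $\phi$ with its tangents, and searching geometrically for $\mu$. None of the technical tools listed above is needed. Lemma~\ref{lem:variance} is a weighted, multi-resolution version of the second moment computation in~\cite{WCN18}. What we add is Lemma~\ref{lem:resolution}, which turns that computation into a worst-case bound for every convex $\phi$.

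\subsubsection{Density constrained near neighbor search}

The simplest alternative approach that we know is that of Charikar, Kapralov, Nouri and Siminelakis~\cite{CKNS20} for decreasing radial kernels. They divide the points into geometric weight levels and subsample the data at a separate rate for each level. The sampled points of a level are then recovered with high probability using the ball carving hash family of Andoni and Indyk~\cite{AI06}. For the Gaussian kernel this gives query exponent $1/4+o(1)$, and a data-dependent variant gives $0.173+o(1)$.

\paragraph{Comparison.} Those exponents are smaller than ours, and we claim no record for the Gaussian kernel. Balancing the weight of far points against their collision probability is an idea from~\cite{CKNS20}: their exponent is $\max_{u\in[0,1]}u(1-u)$, and ours is $\gamma=\max_{u\in[0,1]}\sqrt u(1-u)$. Our proof has no weight levels, subsampling rates or recovery step, and it allows non-monotone $\phi$. It also replaces ball carving, whose analysis is a substantial result in itself, by a family whose collision probability is computed in one line.

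\subsection{Related work}

Random hyperplane hashing comes from~\cite{GW95,Cha02}. Storing the hash bits in tries is the LSH Forest of Bawa, Condie and Ganesan~\cite{BCG05}. Ahle, Aum\"uller and Pagh~\cite{AAP17} use all hash lengths at once for range reporting. Negating the query in order to collide with anti-correlated points appears in~\cite{ACPS18}. Recently, Gorodissky and Wagner~\cite{GW26} used Poisson hyperplanes to realize $e^{-\|x-y\|_{p}}$, $1<p\leq2$, exactly as a collision probability on bounded regions; they also note that the Gaussian kernel has no such realization.

\subsection{Outline of the paper}

Section~\ref{sec:prelims} defines the hash family and the estimator. Section~\ref{sec:variance} bounds the variance for arbitrary buckets, and Section~\ref{sec:convex} chooses the resolutions using convexity. Section~\ref{sec:main} combines the two into the main theorems, and Section~\ref{sec:open} closes with two questions.

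\section{Preliminaries}\label{sec:prelims}

Let $\theta(z,v)\in[0,\pi]$ be the angle between unit vectors $z$ and $v$. We fix the query $y$ and the function $\phi$, independently of the randomness of the data structure. Subtracting $\phi_{\max}=\max\{\phi(-1),\phi(1)\}$, we may assume $\phi_{\max}=0$, so that
\[
w(z):=e^{\phi(\langle z,y\rangle)}\in[e^{-2L},1],\qquad \mu=\frac1n\sum_{x\in X}w(x).
\]
Real arithmetic, elementary functions, drawing a uniform or Gaussian number, and evaluating $\phi$ take unit time. We also assume that we can compare a number with a minimizer $\rho_{*}$ of $\phi$; the sign of a subgradient suffices for this.

\subsection{Hashing}

Let $g\in\R^{d}$ be zero with probability $1/2$ and a standard Gaussian vector otherwise, and put $h(z)=\I[\langle g,z\rangle>0]$. The projection of a Gaussian vector on a plane containing $z$ and $v$ has uniform direction, so it separates them with probability $\theta(z,v)/\pi$. Hence
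\begin{equation}\label{eq:collision}
\P[h(z)=h(v)]=q(\theta(z,v)),\qquad\text{where}\quad q(\theta):=1-\frac{\theta}{2\pi}\in\left[\tfrac12,1\right].
\end{equation}
Given $K$ independent such functions $h_{1},\ldots,h_{K}$, a \emph{resolution} is a pair $t=(v,k)$ in $\T:=\{y,-y\}\times\{1,\ldots,K\}$. Its \emph{bucket} and collision probability are
\[
B_{t}:=\{z\in X: h_{i}(z)=h_{i}(v)\text{ for all }i\leq k\},\qquad
p_{t}(z):=\P[z\in B_{t}]=q(\theta(z,v))^{k}.
\]

\subsection{The pooled estimator}

Take $R$ independent copies $(B_{t}^{1})_{t\in\T},\ldots,(B_{t}^{R})_{t\in\T}$ of the family of buckets. The \emph{pool} of $t$ is the multiset union of $B_{t}^{1},\ldots,B_{t}^{R}$. Let $c_{t}(z)$ be the multiplicity of $z$ in this pool, and $N_{t}=\sum_{z\in X}c_{t}(z)$ its size.

Suppose that each $x\in X$ is assigned a resolution $t(x)\in\T$ that does not depend on the hash functions. Write
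\[
c(x):=c_{t(x)}(x),\qquad m(x):=\E[c(x)]=R\,p_{t(x)}(x).
\]
From each nonempty pool draw $R$ independent uniform elements $x_{t,1},\ldots,x_{t,R}$, so that $x$ is drawn with probability $c_{t}(x)/N_{t}$. The \emph{pooled estimator} is
\begin{equation}\label{eq:estimator}
Z:=\frac{1}{nR}\sum_{t:\,N_{t}>0}\ \sum_{i=1}^{R}N_{t}\,\frac{w(x_{t,i})}{m(x_{t,i})}\,\I[t(x_{t,i})=t].
\end{equation}
Note that $t(x)$ and $m(x)$ have to be computed only for the sampled points.

\section{Variance of the Pooled Estimator}\label{sec:variance}

The first lemma uses no geometry. In particular, buckets of different resolutions within one copy may be arbitrarily correlated.

\begin{lemma}[Moments]\label{lem:variance}
If $m(x)\geq1/2$ for all $x\in X$, then $\E[Z]=\mu$ and
\[
\Var[Z]\leq2\mu^{2}+\frac{6}{n^{2}}\sum_{x,z\in X}w(x)^{2}\,p_{t(x)}(z).
\]
\end{lemma}

\begin{proof}
For $x,z\in X$ and $t\in\T$, expand $c(x)c_{t}(z)$ as a sum over pairs of copies. Distinct copies are independent, and the pairs of equal copies contribute at most $c_{t}(z)$. Since $1\leq2m(x)$,
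\begin{equation}\label{eq:decouple}
\E[c(x)c_{t}(z)]\leq(m(x)+1)\,\E[c_{t}(z)]\leq3\,m(x)\,\E[c_{t}(z)].
\end{equation}
Now condition on the hash functions $H$. The terms of \eqref{eq:estimator} become independent, and bounding the variance of each by its second moment gives
\[
\E[Z\mid H]=\frac1n\sum_{x\in X}\frac{w(x)}{m(x)}\,c(x),\qquad
\Var[Z\mid H]\leq\frac{1}{n^{2}R}\sum_{x\in X}\frac{w(x)^{2}}{m(x)^{2}}\,c(x)\sum_{z\in X}c_{t(x)}(z).
\]
The first expression has mean $\mu$. By \eqref{eq:decouple} with $t=t(z)$ its second moment is at most $3\mu^{2}$, so its variance is at most $2\mu^{2}$. By \eqref{eq:decouple} with $t=t(x)$, the second expression has mean at most $\frac{3}{n^{2}}\sum_{x,z}w(x)^{2}p_{t(x)}(z)/m(x)$. Use $m(x)\geq1/2$ and the law of total variance.
\end{proof}

\section{Resolutions for Convex Functions}\label{sec:convex}

Fix a parameter $\nu\in(0,1]$, to be thought of as a guess for $\mu$. With $\gamma$ as in \eqref{eq:gamma}, set
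\begin{equation}\label{eq:parameters}
R:=\lceil2\nu^{-\gamma}\rceil,\qquad K:=\lceil2\pi\sqrt L\log R\rceil .
\end{equation}
To a point $x$ we assign the resolution $t(x)=(v,k)$ given by
\begin{equation}\label{eq:assignment}
v:=\begin{cases}y&\text{if }\langle x,y\rangle\geq\rho_{*},\\-y&\text{otherwise,}\end{cases}
\qquad
\alpha:=\max\{\theta(x,v),L^{-1/2}\},
\qquad
k:=\left\lceil\frac{\log R}{\log(1/q(\alpha))}\right\rceil .
\end{equation}
Thus $k$ is the least integer with $q(\alpha)^{k}\leq1/R$. We have $1\leq k\leq K$, because $R\geq2$ and $\log(1/q(\alpha))\geq\alpha/2\pi\geq1/(2\pi\sqrt L)$.

\begin{lemma}[Resolution]\label{lem:resolution}
For all $x,z\in X$, we have $m(x)\geq1/2$ and
\[
w(x)\,p_{t(x)}(z)\leq\sqrt e\,\max\{w(z),\nu\}.
\]
\end{lemma}

\begin{proof}
Let $v,\alpha,k$ be as in \eqref{eq:assignment}. Since $q(\alpha)\geq1/2$ and $k$ is minimal, $m(x)\geq Rq(\alpha)^{k}\geq1/2$. For the second claim, put $\lambda:=\max\{1,\theta(z,v)/\alpha\}$, so that $\theta(z,v)\leq\lambda\alpha\leq\pi$. It suffices to prove and multiply the two inequalities
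\begin{equation}\label{eq:two}
p_{t(x)}(z)\leq\nu^{1-1/\lambda^{2}}\qquad\text{and}\qquad w(x)\leq\sqrt e\;w(z)^{1/\lambda^{2}}.
\end{equation}

\emph{Collision probability.} The first inequality is trivial if $\lambda=1$. Otherwise $\theta(z,v)=\lambda\alpha$, and Bernoulli's inequality gives $q(\lambda\alpha)\leq q(\alpha)^{\lambda}$. As $\gamma\lambda\geq1-1/\lambda^{2}$ by \eqref{eq:gamma},
\[
p_{t(x)}(z)\leq q(\alpha)^{k\lambda}\leq R^{-\lambda}\leq\nu^{\gamma\lambda}\leq\nu^{1-1/\lambda^{2}}.
\]

\emph{Weight.} The function $\phi$ has a supporting line at $\rho=\langle x,y\rangle$ with slope in $[0,L]$ if $v=y$, and in $[-L,0]$ if $v=-y$. (Take the left derivative, zero, or the right derivative according as $\rho>\rho_{*}$, $\rho=\rho_{*}$ or $\rho<\rho_{*}$.) Written in terms of the angle to $v$, this says that for some $a\in[0,L]$ and $b\in\R$,
\[
-\log w(u)\leq f(\theta(u,v))\quad\text{for all }u\in\Sph,\qquad f(\theta):=b+a(1-\cos\theta),
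\]
with equality at $u=x$. Taking $u=v$ shows that $b\geq0$.

The function $f(\theta)=b+2a\sin^{2}(\theta/2)$ is non-decreasing on $[0,\pi]$, and $f(\lambda\alpha)\leq\lambda^{2}f(\alpha)$ by concavity of the sine. Moreover $f(\alpha)\leq f(\theta(x,v))+1/2$: either $\alpha=\theta(x,v)$, or $\alpha=L^{-1/2}$ and $f(\alpha)\leq b+a\alpha^{2}/2\leq b+1/2$. Therefore
\[
-\log w(z)\leq f(\lambda\alpha)\leq\lambda^{2}f(\alpha)\leq\lambda^{2}\left(-\log w(x)+\tfrac12\right),
\]
which is the second inequality in \eqref{eq:two}.
\end{proof}

\section{Pooled Hashing for Log-convex Functions}\label{sec:main}

\begin{proposition}\label{prop:estimator}
For every $\nu\in(0,1]$, the estimator $Z$ defined by \eqref{eq:estimator}, \eqref{eq:parameters} and \eqref{eq:assignment} satisfies
\[
\E[Z]=\mu,\qquad\Var[Z]\leq12\,\mu(\mu+\nu).
\]
It can be evaluated in time $O(d\sqrt L\,\nu^{-2/5})$, after preprocessing that depends only on $X,L,\nu$ and takes time and space $O(d\sqrt L\,\nu^{-2/5}n)$.
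\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:variance} and~\ref{lem:resolution}, $Z$ is unbiased and
\[
\Var[Z]\leq2\mu^{2}+\frac{6\sqrt e}{n^{2}}\sum_{x,z\in X}w(x)\,(w(z)+\nu)\leq12\,\mu(\mu+\nu).
\]
For each of the $R$ copies, insert the $K$-bit codes of the points into a binary trie. List the points in leaf order, and record at each node the interval of points below it. This takes time and space $O(dKRn)$.

Following the codes of $y$ and $-y$ down the tries yields every bucket as an interval, in total time $O(dKR)$. Given the prefix sums of the $R$ bucket sizes of a pool, a uniform element of the pool is found by binary search, and its term in \eqref{eq:estimator} is computed in time $O(d)$. There are at most $2KR$ samples, so the query time is $O(KR(d+\log R))$. Finally, $KR\log R=O(\sqrt L\,R\log^{2}R)=O(\sqrt L\,\nu^{-2/5})$ because $\gamma<2/5$.
\end{proof}

\subsection{Main Result}

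\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Take $\nu=e^{-2L}\leq\mu$ in Proposition~\ref{prop:estimator}, so that $\Var[Z]\leq24\mu^{2}$. Average $\lceil240/\epsilon^{2}\rceil$ independent copies of $Z$ and apply Chebyshev's inequality.
\end{proof}

To make the query time depend on $\mu$, we try decreasing guesses $\nu$, in the manner of~\cite{CS17}.

\begin{theorem}\label{thm:main}
Given $X\subset\Sph$ of size $n$, $L\geq1$ and $\epsilon,\tau\in(0,1)$, one can build in time and space $O(d\sqrt L\,\tau^{-2/5}n/\epsilon^{2})$ a data structure with the following guarantee. For any $y\in\Sph$ and any convex $L$-Lipschitz $\phi$, with probability at least $9/10$ it stops within time
\[
O\left(d\sqrt L\,\max\{\mu,\tau\}^{-2/5}/\epsilon^{2}\right)
\]
and either returns a $(1\pm\epsilon)$-approximation to $\mu$ or correctly reports that $\mu<\tau$. The same bound holds for the expected query time.
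\end{theorem}

\begin{proof}
We may assume $\epsilon\leq1/2$. Let $s=\lceil2000/\epsilon^{2}\rceil$. For each guess $\nu=1,\frac12,\frac14,\ldots$ with $\nu>\tau/4$, prepare $s$ fresh independent copies of the estimator of Proposition~\ref{prop:estimator}, and let $\hat\mu_{\nu}$ denote their average. The total cost is a geometric sum within the stated bound. A query goes through the guesses in decreasing order and returns the first $\hat\mu_{\nu}$ with $\hat\mu_{\nu}\geq\nu$. If there is none, it reports $\mu<\tau$.

Since $\Var[\hat\mu_{\nu}]\leq12\mu(\mu+\nu)/s$, Chebyshev's inequality bounds two kinds of bad events.
\begin{itemize}
\item For $\nu\geq2\mu$, we have $\P[\hat\mu_{\nu}\geq\nu]\leq72\mu/(s\nu)$. These probabilities sum to at most $72/s$.
\item For each of the at most three guesses $\nu\in(\mu/4,2\mu)$, we have $\P[|\hat\mu_{\nu}-\mu|>\epsilon\mu]\leq36/(s\epsilon^{2})$.
\end{itemize}
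The total is at most $180/(s\epsilon^{2})<1/10$. Suppose that no bad event occurs. If $\mu\geq\tau$, some guess $\nu$ lies in $(\mu/4,\mu/2]$. It satisfies $\hat\mu_{\nu}\geq\mu/2\geq\nu$, so the search returns a value there or earlier. If $\mu<\tau$, every guess exceeds $\mu/4$, and the report $\mu<\tau$ would be correct. In both cases a returned value comes from a guess in $(\mu/4,2\mu)$ and is therefore accurate. All guesses tried exceed $\max\{\mu,\tau\}/4$, and summing their costs gives the time bound.

For the expected time, each guess $\nu\leq\mu/2$ independently fails to stop the search with probability at most $72/s<1/2$, while the cost bound grows by a factor $2^{2/5}<2$ from one guess to the next.
\end{proof}

\section{Open Questions}\label{sec:open}

\paragraph{The exponent.} The constant $\gamma$ arises because the separation probability of a hyperplane is linear in the angle, while $-\log w$ can be quadratic in it. Can the exponent $1/4$ of~\cite{CKNS20} be reached for all log-convex functions with an overhead that is only polynomial in $L$?

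\paragraph{Space.} Our tries store every point, which is what allows the pools to be sampled without level-dependent subsampling rates. For the Gaussian kernel, \cite{CKNS20} obtain space $\tau^{-1-o(1)}/\epsilon^{2}$. Is there an equally simple sparsification of the tries that attains this bound for all convex $\phi$ at once?

\end{document}
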